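# A direct proof of the Cui–Tan characterization of geometrically finite rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Tan proved that a semi-rational map with infinite postcritical set is equivalent to a rational map if and only if it has neither a Thurston obstruction nor a connecting arc, and that the rational map is unique. We give a short proof of the full theorem from classical function theory and surface topology. It uses neither pinching deformations nor Teichmüller theory, and it does not assume Thurston's theorem or its subhyperbolic version.

## 1. Introduction

### 1.1 The theorem

We follow the definitions of [CT2]. All homeomorphisms and branched coverings preserve orientation.

Let $G$ be a branched covering of $\hat{\mathbb C}$ of degree $d\ge2$. Let $P=P_G$ be the closure of the union of the forward orbits of its critical values, and let $P'$ be the set of accumulation points of $P$. If $P'$ is finite, it is a union of cycles, and each infinite critical orbit converges to one of them. The map $G$ is *semi-rational* if:

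- $P'$ is finite and $G$ is holomorphic near $P'$;
- each cycle in $P'$ is attracting (possibly superattracting) or parabolic;
- every attracting petal at a parabolic point of $P'$ meets $P$.

A *fundamental set* is an open set $\mathcal U$ with $G(\mathcal U)\subset\mathcal U$ that contains the attracting cycles of $P'$ and an attracting flower at each parabolic cycle of $P'$. An attracting flower absorbs every orbit that converges to the cycle without landing on it.

A *c-equivalence* from $G$ to $f$ is a pair of homeomorphisms $(\Phi,\Psi)$ such that $\Phi G=f\Psi$, the map $\Phi$ is holomorphic on a fundamental set $\mathcal U$, and $\Psi$ is isotopic to $\Phi$ rel $\mathcal U\cup P$.

Consider isotopy classes of simple closed curves in $\hat{\mathbb C}\setminus P$ with at least two points of $P$ on each side. Put
$$A_{\alpha\gamma}=\sum_{\gamma'}\frac1{\deg(G:\gamma'\to\gamma)},$$
where $\gamma'$ runs over the components of $G^{-1}(\gamma)$ in the class $\alpha$. A *multicurve* $\Gamma$ is a finite nonempty set of classes with disjoint representatives. It is *stable* if $\gamma\in\Gamma$ and $A_{\alpha\gamma}>0$ imply $\alpha\in\Gamma$. A *Thurston obstruction* is a stable multicurve whose matrix has spectral radius at least $1$.

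A *connecting arc* is an open arc $\beta\subset\hat{\mathbb C}\setminus P$ with endpoints in $P'$ such that:

- **(i)** the endpoints are distinct, or both components of $\hat{\mathbb C}\setminus\overline\beta$ meet $P$;
- **(ii)** $\beta$ is disjoint from some fundamental set;
- **(iii)** $\beta$ is ambient isotopic rel $P$ to a component of $G^{-p}(\beta)$ for some $p\ge1$.

**Theorem** ([CT2, Theorems 1.1 and 1.2]). *Let $G$ be semi-rational with $P$ infinite.*

*(a) $G$ is c-equivalent to a rational map if and only if it has neither a Thurston obstruction nor a connecting arc.*

*(b) If $G$ is rational and $(\Phi,\Psi)$ is a c-equivalence from $G$ to a rational map $f$, then $\Phi$ is isotopic rel $P$ to a Möbius conjugacy from $G$ to $f$.*

### 1.2 Previous work

The analogue for finite $P$ is Thurston's theorem [DH]. McMullen [Mc, Appendix B] proved that Thurston's condition remains necessary for geometrically finite maps. The subhyperbolic case, in which there is no parabolic cycle, is due to Cui–Tan [CT1] and Zhang–Jiang [ZJ].

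To my knowledge, the only proof of the general case is that of [CT2]. It converts $G$ into a subhyperbolic map by plumbing, realizes that map by the subhyperbolic theorem, and then pinches. Its analytic core (§§5–6 there) proves that the pinching conjugacies converge on the whole sphere. It also uses (b), which is proved through the theory of extremal quasiconformal maps. Haïssinsky's surgery [H] is another way to create parabolic points, but it too starts from a map that is already holomorphic.

### 1.3 What is new

The contribution is the proof, which rests on three observations.

1. Compose $G$ with the dilation $w\mapsto e^{-t}w$ in Fatou coordinates. Thurston's iteration for the resulting maps has bounded geometry *uniformly in $t$* (§§3–4).
2. For $t>0$, the steps of the iteration tend to the identity, by Koebe's theorem and an area count (§5). No contraction estimate or fixed point is needed.
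3. As $t\to0$, the far end of each petal becomes a connected set of almost periodic points, so its diameter is small (§6). This one-paragraph argument replaces the convergence theory of pinching.

The subhyperbolic case is proved at the same time. The area count also gives short proofs of uniqueness and of the necessity of Thurston's condition (§7). The separate deformation results of [CT2] (Theorems 1.3–1.7) are neither used nor reproved.

Several ideas are borrowed, and each is proved here in the form needed. The iteration and the comparison of moduli with the matrix $A$ come from [DH]. Controlling invariant disks by finitely many marked points comes from [ZJ]. Opening the parabolic points and counting crossings come from [CT2, §7]; see also [PT]. Observation 3 adapts the classical proof that periodic rays land.

### 1.4 Standard tools

Distances and areas are spherical. We use uniformization, the theorems of Koebe, Montel and Hurwitz, and the basic theory of parabolic points [Mi]. We also use the bigon criterion, the fact that homotopic simple curves or arcs are isotopic, and smoothing of surface homeomorphisms [FM]. The remaining facts are the following.

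**(A1)** An annulus of large modulus has a complementary component of small diameter. If it separates $z_0$ from $\infty$, it contains an essential round annulus centered at $z_0$ whose modulus is smaller by at most a universal constant [Mc, §2.1].

**(A2)** On a hyperbolic surface, an annulus of modulus $M$ that is not homotopic to a point or a puncture is homotopic to a closed geodesic of length at most $\pi/M$. There is a universal $M_0$ such that primitive closed geodesics of length $\ell<\pi/M_0$ are simple, are pairwise disjoint, and have collars of modulus at least $\pi/\ell-1$ [DH, §6].

**(Q)** Uniformly quasiconformal maps that fix $0,1,\infty$, and whose Beltrami coefficients tend to $0$ in measure, tend uniformly to the identity [LV].

**(I)** Let $S$ be a finite disjoint union of points, closed disks and bouquets of closed disks. Isotopy classes and intersection numbers of simple closed curves in $\hat{\mathbb C}\setminus S$ do not change when each component of $S$ is replaced by one of its points.

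**(S)** (Schoenflies theorem with parameters [Y, Theorem 1.1 and Lemma 3.2].) Let $\psi$ embed a compact polyhedron $S$ in $\hat{\mathbb C}$. For embeddings $\iota$ uniformly close to $\psi$, there are homeomorphisms $\eta[\iota]$ of $\hat{\mathbb C}$, continuous in $\iota$, with $\eta[\iota]\circ\iota=\psi$ and $\eta[\psi]=\mathrm{id}$. A homeomorphism that fixes $\psi(S)$ pointwise and is close enough to the identity is isotopic to the identity rel $\psi(S)$.

## 2. Set-up

Sections 2–6 prove sufficiency in (a). The absence of obstructions and connecting arcs enters only through Proposition 1.

### 2.1 Smoothing

By uniformization, $G=g\circ\theta$, where $g$ is rational and $\theta$ is a homeomorphism conformal near $P'$. Only finitely many points of $P$ lie outside a neighborhood of $P'$. So $\theta$ is isotopic, rel $P$ and a neighborhood of $P'$, to a diffeomorphism conformal near $P$. This change affects neither the hypotheses nor the c-equivalence class. We therefore assume that $G$ is quasiregular, and holomorphic near $P$.

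### 2.2 Invariant sets

On the attracting petals choose Fatou coordinates $w$, scaled so that $w\circ G=w+1$. The parabolic point corresponds to $w=\infty$. For $\operatorname{Re}w>-1$ put
$$\sigma(w)=\frac{|\operatorname{Im}w|-\operatorname{Re}w}{1+\operatorname{Re}w},\qquad \Sigma=\{\sigma\le0\},\qquad V_\varepsilon=\{\sigma<\varepsilon\}.$$
Thus $\Sigma$ is the closed sector $|\arg w|\le\pi/4$, and $V_\varepsilon$ is a slightly wider open sector containing it.

Subtract a large generic real constant from $w$. The half-planes $\operatorname{Re}w>-1$ then represent disjoint petals on which $G$ is holomorphic. In each of them, $P$ is a finite union of horizontal arithmetic progressions and misses $\partial\Sigma$. Fix $\varepsilon>0$ so small that $\overline{V_{2\varepsilon}}\setminus\Sigma$ misses $P$. Fix $H$ with $|\operatorname{Im}w|\le H-1$ on $P\cap\Sigma$.

Around each attracting point of $P'$ choose a small open disk and a slightly smaller closed disk. We require that $G$ map each of these two families into itself, and that every point of $P$ in an open disk be interior to the closed one. Define:

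- $U$: the union of the open disks and all copies of $V_\varepsilon$;
- $K$: the union of $P$, the closed disks and all copies of $\Sigma$;
- $L$: the same as $K$, with each $\Sigma$ replaced by the half-strip $\Sigma\cap\{|\operatorname{Im}w|\le H\}$;
- $L_m$, for $m>H$: the set $L$ with the *tails* $\{\operatorname{Re}w>m\}$ of the half-strips removed. The parabolic points remain, as isolated points.

The map $G$ is holomorphic on $U$, maps each of $U,K,L$ into itself, and maps $L_m$ into $L_{m+1}$. The set $K\setminus U=P\setminus U$ is finite. Every component of $U$ contains infinitely many points of $P$, and $\operatorname{int}K$ is a fundamental set.

Stretching the half-strips vertically gives a homeomorphism, isotopic to the identity rel $P$, that carries $L$ onto $K$. Also, by compactness, any given fundamental set $\mathcal U$ contains the far part of every horizontal half-strip. So we can arrange $L\subset\mathcal U\cup P$ when needed.

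Choose a finite set $E\subset P$ containing $P\setminus U$, all critical values, and three points in each component of $U$. After a Möbius conjugation, $0,1,\infty\in E$. Put $E^+=E\cup G(E)$, and fix $m$ with $E^+\subset L_m$.

### 2.3 Opening the parabolic points

Let $\chi$ be a smooth cutoff function, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$. Let $R_t$, $0\le t\le1$, be the flow of
$$\dot w=-\chi(\sigma(w))\,w$$
in each petal, extended by the identity. Since $|\nabla\sigma|=O(1/(1+|w|))$ on $V_{2\varepsilon}$, the vector field is Lipschitz in $w$. Hence the $R_t$ form a continuous family of uniformly quasiconformal homeomorphisms of $\hat{\mathbb C}$.

On $V_\varepsilon$ we have $R_t(w)=e^{-t}w$. So $R_t$ is holomorphic on $U$, fixes $P\setminus U$, and maps each of $U,K,L_m,L_{m+1}$ into itself. Put
$$G_t=R_t\circ G.$$
On the sectors of $U$, this is the map $w\mapsto e^{-t}(w+1)$. Thus **for $t>0$ every orbit in $U$ converges to an attracting cycle inside $U$.** If there are no parabolic cycles, then $G_t=G$.

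### 2.4 The iteration

Fix $t$, which we usually omit from the notation. Start with $\phi_0=\mathrm{id}$. Uniformization gives homeomorphisms $\phi_n$ fixing $0,1,\infty$ and rational maps $f_n$ with
$$\phi_nG_t=f_n\phi_{n+1}.\tag{1}$$
Put $F_n=f_0\circ\dots\circ f_{n-1}$ and $h_n=\phi_{n+1}\phi_n^{-1}$. Then
$$F_n\phi_n=G_t^n,\qquad F_{n+1}h_n=G_tF_n.\tag{2}$$
Hence $\phi_n$ is conformal on $U$, and $h_n$ is $\kappa$-quasiconformal with $\kappa$ independent of $t$ and $n$.

## 3. Cutting off the tails creates no obstruction

Let $Y=\hat{\mathbb C}\setminus L_m$, a sphere with finitely many holes and punctures. In §§3–4, a *curve* is an isotopy class of simple closed curves in $Y$ with at least two points of $L_m$ on each side.

Increasing $m$ does not change the set of curves. To pull a curve back, choose a representative that avoids $L_{m+1}$; its preimage lies in $Y$. This defines $A_{\alpha\gamma}$ and stable multicurves in $Y$. All the maps $G_t$ give the same pullback, because $G_t(L_m)$ and the critical values of $G_t$ stay in $L_{m+1}$ as $t$ varies.

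**Proposition 1.** *If $G$ has neither a Thurston obstruction nor a connecting arc, then every stable multicurve $\Gamma$ in $Y$ has spectral radius less than $1$.*

*Proof.* Every curve has representatives that meet the tails in finitely many full vertical segments, which we call *crossings*. Let $\operatorname{cr}(\gamma)$ be the least possible number of crossings. A crossing beyond $L_{m+1}$ has exactly one preimage in $L$, and that preimage is a crossing. Therefore
$$\sum_{\gamma'\subset G^{-1}(\gamma)}\operatorname{cr}(\gamma')\le\operatorname{cr}(\gamma).\tag{3}$$

Suppose the spectral radius is at least $1$. It is attained on an irreducible diagonal block $\Gamma'\subset\Gamma$. By (3), $\operatorname{cr}$ has a constant value $N$ on $\Gamma'$.

*Case $N=0$.* The curves of $\Gamma$ with $\operatorname{cr}=0$ form a stable multicurve containing $\Gamma'$. They and their preimages can be drawn off $L$. By (I), for curves off $L$, isotopy in $Y$ is the same as isotopy rel $P$. A side of such a curve contains two points of $L_m$ exactly when it contains two points of $P$. So this multicurve is a Thurston obstruction, a contradiction.

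*Case $N>0$.* By (3), each curve of $\Gamma'$ has at most one preimage component in $\Gamma'$. So $\Gamma'$ is a cycle, of some length $p$. Its spectral radius is the product of the degrees along the cycle, raised to the power $-1/p$. Hence all these degrees are $1$.

Choose a representative $\gamma$ of a curve in $\Gamma'$ that avoids $L_{m+p}$ and has $N$ crossings. Some component $\gamma'$ of $G^{-p}(\gamma)$ is isotopic to $\gamma$ and maps homeomorphically onto it. It has at least $N$ crossings, so $G^p$ maps its crossings onto all those of $\gamma$. Hence $G^p$ maps the $N$ pieces of $\gamma'\setminus L$ homeomorphically onto the $N$ pieces of $\gamma\setminus L$.

Regard $\hat{\mathbb C}\setminus L$ as the interior of a punctured surface with boundary. The boundary has one *corner* for each repelling direction, where two edges $\operatorname{Im}w=\pm H$ meet at a parabolic point. Slide the ends of the pieces of $\gamma$ along the edges to the corners. This gives arcs $\beta_1,\dots,\beta_N$ in $\hat{\mathbb C}\setminus L$ with parabolic endpoints.

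Since $G^p$ acts on the edges by translation, the arcs obtained in the same way from $\gamma'$ are, up to isotopy, lifts of the $\beta_j$. On the other hand, $\gamma$ and $\gamma'$ are isotopic and form no bigons with the tails, so they have the same pieces up to isotopy. Thus there is a permutation $\pi$ such that $\beta_j$ has a lift under $G^p$ isotopic to $\beta_{\pi(j)}$ rel $L$. Iterating, we see that every $\beta_j$ satisfies (iii).

Suppose $\beta_j$ fails (i). Then it is a loop at a parabolic point $y$ and bounds a disk that misses $P$. This disk also misses $L$, because every component of $L\setminus\{y\}$ meets $P$. So $\beta_j$ contracts into a single corner. If this happened for every $j$, then $\gamma$ would be homotopic in $Y$ into a small punctured neighborhood of one parabolic point. Our definition of a curve excludes this.

Hence some $\beta_j$ satisfies (i) and (iii). After the stretching that carries $L$ onto $K$, it also avoids the fundamental set $\operatorname{int}K$. It is then a connecting arc, a contradiction. ∎

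## 4. Bounded geometry, uniformly in $t$

Homeomorphisms that are conformal on $U$ and send three given points to $0,1,\infty$ form a normal family on $U$. Indeed, near each point they are univalent and omit two of these three values.

**Lemma 2 (trimming).** *For every compact $\Delta\subset U$ there is a constant $C$ with the following property. Let $a$ be a homeomorphism of $\hat{\mathbb C}$ that is conformal on $U$. Let $\mathcal A\subset\hat{\mathbb C}\setminus a(E^+)$ be an annulus of modulus greater than $C$, with at least two points of $a(E^+)$ on each side. Then $\mathcal A$ contains an essential annulus that misses $a(\Delta)$ and has modulus at least $\operatorname{mod}\mathcal A-C$.*

*Proof.* We treat the components $U_0$ of $U$ one at a time, so we may assume $E^+\cap U_0\subset\Delta\subset U_0$. Compose $a$ with a Möbius map so that three points of $E\cap U_0$ go to $0,1,\infty$. Then $a|_{U_0}$ lies in a compact family of univalent maps. So for some $\delta>0$ independent of $a$, the points of $a(E^+\cap U_0)$ are $\delta$-separated, and $a(\Delta)$ is at distance at least $\delta$ from $\hat{\mathbb C}\setminus a(U_0)$.

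If $C$ is large, one side of $\mathcal A$ has diameter less than $\delta$. That side contains two points of $a(E^+)$, so it contains no point of $a(E^+\cap U_0)$. In particular, it contains neither $0$ nor $\infty$. Choose $z_0\in a(E^+)$ on that side. Its distance from $a(\Delta)\ni\infty$ is at least $\delta$, so $|z_0|$ is bounded.

By (A1), with a bounded loss of modulus we may replace $\mathcal A$ by $\{r<|z-z_0|<R\}$, where $R\le|z_0|$. Replacing $R$ by $\min(R,\delta/2)$ costs another bounded amount and avoids $a(\Delta)$. ∎

Fix a compact $\Delta\subset U$ containing $R_s^{-1}(L_{m+1}\cap U)$ for all $s\in[0,1]$. We apply the lemma to $a=\phi_n$ or $a=\phi_nR_t$. In both cases the trimmed annulus avoids $\phi_n(L_{m+1})$.

For a curve $\gamma$, let $M_n(\gamma)$ be the supremum of the moduli of annuli in $\phi_n(Y)$ representing $\phi_n(\gamma)$. By (A2), it is finite, and the curves in
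$$\Gamma_n=\{\gamma:M_n(\gamma)>M_0\}$$
are disjoint. So $\#\Gamma_n$ is bounded. Since $h_n$ is $\kappa$-quasiconformal,
$$\kappa^{-1}M_n(\gamma)\le M_{n+1}(\gamma)\le\kappa M_n(\gamma).\tag{4}$$

**Lemma 3.** *There is a constant $C$, independent of $t$, $n$ and the curves, such that*
$$M_{n+1}(\alpha)\ge (M_n(\gamma)-C)/d\quad\text{whenever }A_{\alpha\gamma}>0,\tag{5}$$
$$M_{n+1}(\alpha)\le C+\sum_{\gamma\in\Gamma_n}A_{\alpha\gamma}M_n(\gamma).\tag{6}$$

*Proof.* For (5), trim an annulus representing $\gamma$ and pull it back by $f_n$.

For (6), put $Q=\phi_nR_t(E^+)\subset\phi_n(L_m)$. This set contains the critical values of $f_n$, and $f_n^{-1}(Q)\supset\phi_{n+1}(E)$. Take an annulus in $\phi_{n+1}(Y)$ representing $\alpha$. Uniformize it and cut it along the concentric circles through points of $f_n^{-1}(Q)$.

This gives at most $d\,\#E^++1$ annuli $\mathcal A_k$ whose moduli add up to the original modulus. In $\hat{\mathbb C}\setminus f_n^{-1}(Q)$ they are pairwise non-homotopic, and none is homotopic to a point or a puncture. Discard those whose modulus is below a large constant; the total loss is bounded.

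By (A2), each remaining $\mathcal A_k$ is homotopic to a geodesic $\alpha_k$ of length at most $\pi/\operatorname{mod}\mathcal A_k$. The covering $f_n$ maps $\alpha_k$, with some degree $d_k$, onto a primitive closed geodesic $g_k$ of $\hat{\mathbb C}\setminus Q$ that is $d_k$ times shorter. So $g_k$ is simple and has a collar of modulus at least $d_k\operatorname{mod}\mathcal A_k-1$. Trimming this collar gives a curve $\gamma_k$ with
$$M_n(\gamma_k)\ge d_k\operatorname{mod}\mathcal A_k-C'>M_0,$$
where $C'$ is a uniform constant.

The preimage component of $\gamma_k$ corresponding to $\alpha_k$ has degree $d_k$ and lies in $Y$. It is isotopic to $\alpha$ rel $E$, hence in $Y$ by (I). If $\gamma_k=\gamma_l$ with $k\ne l$, then $g_k=g_l$ while $\alpha_k\neq\alpha_l$, so the two components are different. Summing the inequalities $\operatorname{mod}\mathcal A_k\le(M_n(\gamma_k)+C')/d_k$ gives (6). ∎

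**Proposition 4.** *The numbers $M_n(\gamma)$ are bounded independently of $t\in[0,1]$, $n$ and $\gamma$. Every sequence of maps $\phi_n$, with $t$ and $n$ both allowed to vary, has a subsequence that converges locally uniformly on $U$ and pointwise on $P$ to an injective map $\psi:U\cup P\to\hat{\mathbb C}$.*

*Proof.* Let $W(t,n)$ be the maximum of $M_0$ and all the $M_n(\gamma)$. Suppose $W$ is unbounded. Choose $t_i$ for which $W(t_i,\cdot)$ exceeds $i$, let $n_i$ be the first time it does so, and put $W_i=W(t_i,n_i)$. Since $W(t,0)$ does not depend on $t$, (4) gives $n_i\to\infty$.

Label the boundedly many curves of $\Gamma_{n_i}$, and pass to a subsequence along which their ratios $M_{n_i}(\gamma)/W_i$ converge. Let $\Lambda_i\ne\emptyset$ consist of those with positive limit. Then $M_{n_i}\ge cW_i$ on $\Lambda_i$ for some $c>0$, while $M_{n_i}=o(W_i)$ uniformly on all other curves.

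By (4) and (5), $\Lambda_i$ is stable for large $i$. Only finitely many matrices can occur, because the size and the degree are bounded. So we may assume that the matrix $A$ of $\Lambda_i$ does not depend on $i$.

Put $v_i(k)=\big(M_{n_i-k}(\gamma)/W_i\big)_{\gamma\in\Lambda_i}$. By the choice of $n_i$, we have $\|v_i(k)\|_\infty\le1=\|v_i(0)\|_\infty$. For each fixed $k$, (4) and (6) give
$$v_i(k)\le A\,v_i(k+1)+o(1)\qquad(i\to\infty).$$
Hence $\|A^k\|_\infty\ge1$ for every $k$. So $A$ has spectral radius at least $1$, contradicting Proposition 1.

It follows that the points of $\phi_n(E^+)$ are uniformly separated. Otherwise some annulus of arbitrarily large modulus, missing $\phi_n(E^+)$, would separate two close points from two of $0,1,\infty$. Trimming it would contradict the bound just proved.

By normality we can extract a limit $\psi$. It is injective on $E^+$, so it is nonconstant on every component of $U$. By Hurwitz's theorem it is injective on $U\cup E^+=U\cup P$. ∎

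**Lemma 5.** *Let $g_i$ be rational maps of degree $d$, let $Q$ be a finite set, and let $\eta_i$ be homeomorphisms tending uniformly to the identity. Suppose that $Q$ contains the critical values of $\eta_ig_i$ and its values at $0,1,\infty$. Then, along a subsequence,*
$$\eta_ig_i=g\,\xi_i,$$
*where $g$ is a fixed rational map and the homeomorphisms $\xi_i$ tend uniformly to the identity. In particular, $g_i\to g$ uniformly.*

*Proof.* By uniformization, $\eta_ig_i=\tilde g_i\xi_i$, with $\tilde g_i$ rational and $\xi_i$ fixing $0,1,\infty$. There are finitely many coverings of $\hat{\mathbb C}\setminus Q$ of degree $d$, and finitely many ways to choose three points over $Q$. So we may assume that $\tilde g_i=g$ is constant.

If the $\eta_i$ are quasiconformal with dilatation tending to $1$, so are the $\xi_i$, and (Q) finishes the proof.

In general, apply this special case to quasiconformal maps that agree with $\eta_i$ on the finite set $\eta_i^{-1}(Q)$. It shows that a subsequence of $g_i$, and hence of $g\xi_i$, converges uniformly to a rational map. Since $g$ is finite-to-one, the $\xi_i$ are equicontinuous. Any limit of them is holomorphic, has degree one and fixes $0,1,\infty$, so it is the identity. ∎

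By Proposition 4, the points of $\phi_nR_t(E^+)$ converge along subsequences to distinct points. Lemma 5 therefore shows that **the maps $f_n$, for all $t$ and $n$, lie in a compact family of rational maps of degree $d$.**

## 5. The steps tend to the identity

**Lemma 6.** *Let $Q$ be a countable compact set and $B$ a closed round disk disjoint from $Q$. Let $X$ be a compact set that meets $Q$ only in isolated points of $Q$, and let $N\ge1$. There are $C,\delta>0$ such that*
$$\operatorname{area}F^{-1}(X)\le C\operatorname{area}F^{-1}(B)$$
*for every nonconstant rational map $F$ with the following property. For some map $\iota:Q\to\hat{\mathbb C}$ moving points by less than $\delta$, the set $\iota(Q)$ contains the critical values of $F$ and $F(\{0,1,\infty\})$, and the local degrees of $F$ over $\iota(Q\cap X)$ are at most $N$.*

*Proof.* For $z\in X$, the set $(\hat{\mathbb C}\setminus Q)\cup\{z\}$ is open and connected. So it contains the closure of a Jordan domain $W\supset B\cup\{z\}$. Take a disk $D\Subset W$ centered at $z$. Finitely many such disks cover $X$, so it suffices to bound $\operatorname{area}F^{-1}(D)$.

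For small $\delta$, the domain $W$ contains at most one point of $\iota(Q)$, namely $\iota(z)\in D$ when $z\in Q$. Let $\rho:\mathbb D\to W$ be a Riemann map sending $0$ to that point, or to $z$ if there is none. Each component of $F^{-1}(W)$ is the image of a univalent map $u$ on $\mathbb D$ with
$$F(u(\zeta))=\rho(\zeta^k),\qquad k\le N.$$

Only $u(0)$ can be one of $0,1,\infty$, so $u$ omits two of these values. By Koebe's theorem, its spherical derivative varies by a bounded factor on each compact subset of $\mathbb D$. The preimages of $D$ and $B$ under $\zeta\mapsto\rho(\zeta^k)$ lie in a fixed compact subset of $\mathbb D$, and the second has area bounded below. This proves the inequality in each component, with a uniform constant. Now sum over the components. ∎

**Proposition 7.** *For each fixed $t\in(0,1]$, the maps $h_n$ tend uniformly to the identity.*

*Proof.* Let $Z$ be the closed set where $G_t$ is not holomorphic. By (2), $h_n$ is conformal outside
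$$Z_n=F_n^{-1}(Z)=\phi_n(G_t^{-n}(Z)).$$
By (Q), it suffices to show that $\operatorname{area}Z_n\to0$.

Let $P_t$ be the closure of the union of the forward $G_t$-orbits of $E\cup R_t(E)$. Because $t>0$, it is the union of $P\setminus U$ and a countable *compact* subset of $U$.

Let $\mathcal C$ be the union of the cycles in $P\setminus U$ that contain a critical point. An orbit segment ending in $P\setminus(U\cup\mathcal C)$ passes through each critical point at most once. So the local degrees of all iterates of $G_t$ over this set are bounded by some $N$.

The set $Z_j$ misses $\phi_j(U)$. It also stays a definite distance from $\phi_j(\mathcal C)$. To see this, let $p$ be a common period of $\mathcal C$. The maps $f_n\circ\dots\circ f_{n+p-1}$ lie in a compact family and are critical on $\phi_{n+p}(\mathcal C)$. So for all small $r$ they map the $r$-neighborhood of $\phi_{n+p}(\mathcal C)$ into that of $\phi_n(\mathcal C)$. For small $r$ independent of $j$, the map $F_j$ therefore sends the $r$-neighborhood of $\phi_j(\mathcal C)$ into a neighborhood of $\mathcal C$ on which $G_t$ is holomorphic.

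By Proposition 4, $\phi_j\to\psi$ along some infinite set $J$ of indices. By the previous paragraph, for large $j\in J$ the sets $Z_j$ lie in one compact set $X$ that misses $\psi(P_t\cap U)$ and $\psi(\mathcal C)$.

Choose a small disk $B\Subset U\setminus P_t$ whose preimages $G_t^{-k}(B)$, $k\ge0$, are pairwise disjoint. Any small disk about a nonperiodic point will do, since orbits in $U$ converge locally uniformly to attracting cycles.

Apply Lemma 6 to $Q=\psi(P_t)$, the set $X$ and a closed round disk inside $\psi(B)$, taking $\iota=\phi_j\psi^{-1}$ and $F=f_j\circ\dots\circ f_{n-1}$. For all large $j\in J$ and all $n>j$ we obtain
$$\operatorname{area}Z_n=\operatorname{area}F^{-1}(Z_j)\le C\operatorname{area}F^{-1}(\phi_j(B))=C\operatorname{area}\phi_n\big(G_t^{-(n-j)}(B)\big).$$
For fixed $n$, the sets on the right are pairwise disjoint as $j$ varies. The number of admissible $j<n$ tends to infinity with $n$. Hence $\operatorname{area}Z_n\to0$. ∎

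## 6. Construction of the rational map

Choose positive $t_i\to0$. By Proposition 7, there are $n_i$ such that the steps $h_{n_i}$ for the parameters $t_i$ tend to the identity. From now on we write $\phi_i,f_i,h_i$ for the maps belonging to $(t_i,n_i)$. Equation (1) becomes
$$\phi_iR_{t_i}G=f_ih_i\phi_i.\tag{7}$$
By §4 we may assume that $\phi_i\to\psi$ on $U\cup P$, and that $f_i\to f$ uniformly, where $f$ is rational of degree $d$.

**Lemma 8.** *The convergence $\phi_i\to\psi$ is uniform on $K$.*

*Proof.* Consider a sector $\Sigma$ of period $p$ at a parabolic point $y$. Put $T_r=\{w\in\Sigma:\operatorname{Re}w\ge r\}\cup\{y\}$. It suffices to show that $\operatorname{diam}\phi_i(T_r)\to0$ as $i,r\to\infty$.

By (7), $\operatorname{dist}(f^p\phi_i,\phi_iG_{t_i}^p)\to0$ uniformly on the sphere. On $\Sigma$ we have $G_{t_i}^p(w)=e^{-pt_i}w+O(1)$. So $G_{t_i}^p(w)/w\to1$ uniformly on $T_r\setminus\{y\}$ as $i,r\to\infty$.

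For $w\in\Sigma$ with $|w|$ large, the maps $\zeta\mapsto\phi_i(w(1+\zeta))$ are holomorphic on a fixed disk about $0$ and omit $0,1,\infty$. By Montel's theorem they are equicontinuous. Therefore
$$\sup_{z\in\phi_i(T_r)}\operatorname{dist}(f^p(z),z)\to0\qquad(i,r\to\infty).$$
So $\phi_i(T_r)$ lies in an arbitrarily small neighborhood of the finite set of fixed points of $f^p$. Since it is connected, its diameter tends to $0$. ∎

Thus $\psi$ embeds $K$, is conformal on $\operatorname{int}K$, and satisfies $\psi G=f\psi$ on $K$. It remains to extend $\psi|_K$ to a c-equivalence.

The embeddings $\phi_iR_s|_K$, $0\le s\le t_i$, tend uniformly to $\psi|_K$. So for large $i$, (S) gives an isotopy rel $K$,
$$\Phi_{i,s}=\eta[\phi_iR_s|_K]\circ\phi_iR_s\qquad(0\le s\le t_i),$$
through homeomorphisms equal to $\psi$ on $K$. Put $\Phi_i=\Phi_{i,t_i}$ and $\eta_i=\eta[\phi_iR_{t_i}|_K]$. Then $\eta_i\to\mathrm{id}$, and (7) gives
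$$\Phi_iG=(\eta_if_i)\,h_i\phi_i.$$

The critical values of $\eta_if_i$, and its values at $0,1,\infty$, lie in the fixed set $\psi(E^+)$. By Lemma 5, along a subsequence, $\eta_if_i=f\xi_i$ with $\xi_i\to\mathrm{id}$. Setting $\Psi_i=\xi_ih_i\phi_i$, we get
$$\Phi_iG=f\Psi_i.$$

On $K$ we have $f\Psi_i=\psi G=f\psi$ and $\Psi_i\to\psi$. The fibers of $f$ are finite, so at any given point of $K$ we have $\Psi_i=\psi$ for large $i$. Apply this to the finitely many points of $K\setminus U$, and to one point in each component of $K\cap U$ whose image under $\psi$ is not critical for $f$. Uniqueness of lifts then gives $\Psi_i=\psi$ on all of $K$.

Finally,
$$\Psi_i\Phi_{i,0}^{-1}=\xi_i\,h_i\,\eta[\phi_i|_K]^{-1}$$
tends to the identity and fixes $\psi(K)$ pointwise. By (S), for large $i$ the map $\Psi_i$ is isotopic rel $K$ to $\Phi_{i,0}$, and hence to $\Phi_i$. Since $K$ contains $P$ and the fundamental set $\operatorname{int}K$, the pair $(\Phi_i,\Psi_i)$ is a c-equivalence from $G$ to $f$. This proves sufficiency in (a). ∎

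## 7. Necessity and uniqueness

Now let $G$ be any semi-rational map with $P$ infinite. Let $(\Phi,\Psi)$ be a c-equivalence from $G$ to a rational map $f$, with fundamental set $\mathcal U$. Then $P_f=\Phi(P)$, and $\Phi$ is a conformal conjugacy on $\mathcal U$.

**Lemma 9.** *The map $\Phi$ sends parabolic points of $P'$ to parabolic points, matches their attracting directions bijectively, and is a translation in Fatou coordinates. In particular, $f$ is semi-rational.*

*Proof.* Let $V\subset\mathcal U$ be a petal of period $p$ at $y$. By the snail lemma [Mi], $\Phi(y)$ is attracting or parabolic for $f^p$. It is not critical, since $y$ is not critical for $G^p$.

The map $\Phi$ embeds the cylinder $V/G^p\cong\mathbb C^*$ holomorphically in the space of orbits converging to $\Phi(y)$. In the attracting case this space is a torus, which contains no copy of $\mathbb C^*$. So $\Phi(y)$ is parabolic. An injective holomorphic self-map of $\mathbb C^*$ is an automorphism, so $\Phi$ is a translation in Fatou coordinates, and different petals go to different directions.

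Every attracting direction of a rational map attracts an infinite critical orbit. That orbit is the image of an orbit in $P$, so every direction of $f$ at $\Phi(y)$ comes from one of $G$. ∎

We will also use the following consequence of Lemma 6:
$$\operatorname{area}f^{-n}(X)\to0\quad\text{for every compact }X\subset\hat{\mathbb C}\setminus P_f.\tag{8}$$
Indeed, normalize so that $0,1,\infty\in P_f$. In an attracting or parabolic basin, choose a closed disk $B$ that misses $P_f$ and whose iterated preimages are pairwise disjoint. Lemma 6 with $Q=P_f$ and $F=f^n$ gives $\sum_n\operatorname{area}f^{-n}(X)<\infty$.

### 7.1 There is no Thurston obstruction

An obstruction for $G$ would give one for $f$, with the same matrix $A$. Choose disjoint annuli around its curves, with closures off $P_f$ and with moduli $v_\gamma>0$. The components of their $n$-th preimages in the class $\alpha$ have total modulus at least $(A^nv)_\alpha$.

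All curves in the class $\alpha$ have length at least some $\ell>0$. So each such component has modulus at most its area divided by $\ell^2$. By (8), $A^nv\to0$. Hence the spectral radius of $A$ is less than $1$, a contradiction.

### 7.2 There is no connecting arc

Suppose $G$ has a connecting arc. By (ii), its endpoints are parabolic, and we can choose $L\subset\mathcal U\cup P$ disjoint from it. By Lemma 9, $\Phi$ carries the half-strips of $L$ to half-strips in Fatou coordinates of $f$.

Apply $\Phi$ and stretch vertically. We obtain an arc $\beta$ that satisfies (i) and (iii) for $f$ and, near its endpoints $z_0,z_1$, avoids the sectors $|\arg w|\le\pi/4$. Its two ends therefore lie in repelling petals on which the local inverse iterates converge uniformly to the endpoints.

Replace $p$ by a multiple, so that $f^p$ fixes $z_0$ and $z_1$ with multiplier $1$. Lifting the isotopy in (iii) gives components $\beta_k$ of $f^{-kp}(\beta)$, all isotopic to $\beta$ rel $P_f$. The two ends of $\beta_k$ are local inverse images of the ends of $\beta$, so they shrink to $z_0$ and $z_1$.

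Take a simply connected neighborhood, disjoint from $P_f$, of a compact middle part of $\beta$ that overlaps both ends. On it, the branches of $f^{-kp}$ taking $\beta$ into $\beta_k$ omit $P_f$, so they form a normal family. They converge to $z_0$ on an open subset, and hence everywhere.

So the whole arc $\beta_k$ shrinks to $z_0$, and $z_1=z_0$. By (i), all the loops $\overline{\beta_k}$ separate the same two points of $P_f\setminus\{z_0\}$. This is impossible, and (a) is proved. ∎

### 7.3 Uniqueness

Suppose that $G$ is also rational. Choose $L\subset\mathcal U\cup P$. We first replace $\Phi$ by a $C^1$ diffeomorphism whose Beltrami coefficient vanishes on $P$.

Let $y$ be a parabolic point with $\nu$ petals, and take local coordinates centered at $y$ and $\Phi(y)$. By Lemma 9, $\Phi$ agrees on the $j$-th half-strip with a conformal map $\Theta_j$, given by Fatou coordinates and defined on a sector about the $j$-th attracting direction.

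For each of $G$ and $f$, the Fatou coordinates at this point are asymptotic to a common constant times $z^{-\nu}$. Hence $\Theta_j(z)=a_jz+o(z)$, where $a_j^\nu\neq0$ does not depend on $j$. Since $\Phi$ preserves the cyclic order of the directions, all the $a_j$ equal one number $a$. By Cauchy's estimate, $\Theta_j'\to a$ on narrower sectors.

Choose smooth functions $\chi_j(\arg z)$ supported in these narrower sectors and equal to $1$ near the attracting directions. Then
$$\Theta(z)=az+\sum_j\chi_j(\arg z)\,(\Theta_j(z)-az)$$
is a local $C^1$ diffeomorphism with derivative $a$ at $y$. It agrees with $\Phi$ on $L$ near $y$.

By the Schoenflies theorem and Alexander's trick in the gaps between the half-strips, we can isotope $\Phi$ rel $L$ to equal $\Theta$ near $y$. Do this at every parabolic point. Then make the map conformal near the isolated points of $L$, and smooth it rel $L$ elsewhere. The result is a $C^1$ diffeomorphism $\Phi_0$, isotopic to $\Phi$ rel $L$, whose Beltrami coefficient $\mu$ is continuous and vanishes on $P$.

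Since $G(L)\subset L$, lifting isotopies gives homeomorphisms $\Phi_n$, all isotopic to $\Phi$ rel $L$, with $\Phi_nG=f\Phi_{n+1}$. The Beltrami coefficient of $\Phi_n$ has absolute value $|\mu|\circ G^n$. For each $\delta>0$, the set $\{|\mu|\ge\delta\}$ is compact and misses $P$. So by (8), applied to $G$, these coefficients tend to $0$ in measure.

The $\Phi_n$ all agree on $P$. By (Q), they converge uniformly to a Möbius map $M$. It satisfies $MG=fM$ and equals $\Phi$ on $L$. By (S), $M$ is isotopic rel $L$ to $\Phi_n$ for large $n$, and hence to $\Phi$. Since $P\subset L$, this proves (b). ∎

**Remark.** The proof is unchanged if $P$ is enlarged by finitely many points to a forward-invariant set. It therefore also gives the marked version [CT2, Theorem 4.4].
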